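\documentclass[10pt,twocolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{cite}

\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\Tf}{\mathcal{T}(\hat{f}\,)}
\newcommand{\Tg}{\mathcal{T}(\hat{g})}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTp}{\mathcal{P}_T^{\perp}}
\newcommand{\UV}{\bm U\bm V^*}
\newcommand{\UU}{\bm U\bm U^*}
\newcommand{\VV}{\bm V\bm V^*}
\newcommand{\Bk}{\bm B_{\bm k}}
\newcommand{\ep}{\bm e_{\bm p}}
\newcommand{\An}[1]{\|#1\|_{\mathcal A}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of convex recovery of piecewise constant images from non-uniform Fourier samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the interpolation of the Fourier coefficients of a piecewise constant image from random samples by structured nuclear norm minimization. Ongie, Biswas and Jacob showed that the interpolation is exact with high probability when the edges of the image form the zero set of a bandlimited function and satisfy an incoherence condition. We give a short, self-contained proof of their theorem, with the same incoherence measure, sample bound and probability. No dual certificate is constructed. We show instead that each fresh batch of samples halves the mean square correlation bound between a fixed matrix and the error directions that the samples have not yet excluded. Markov's inequality then shows that no such direction survives. The only concentration inequality needed is Hoeffding's bound for random signs.
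\end{abstract}

\section{Introduction}
\label{sec:intro}
Structured low-rank matrix completion is a convex approach to recovering continuous domain signals from incomplete Fourier data. As in the finite rate of innovation framework \cite{vetterli}, the signal model forces the Fourier coefficients to be annihilated by a short filter, so that a Hankel or Toeplitz matrix built from them has low rank. Chen and Chi \cite{chenchi} proved that nuclear norm minimization completes this matrix from random samples when the signal is a finite sum of Diracs. Ye et al.\ \cite{ye} treated further one-dimensional models with isolated singularities.

The singularities of an image lie on curves. Ongie and Jacob \cite{siam} modeled these curves as the zero set of a trigonometric polynomial, and Ongie, Biswas and Jacob \cite{obj} gave a sampling guarantee for this model. Their main theorem \cite[Theorem~4]{obj} states that, on a grid of $n$ frequencies, the order of $\rho\,c_sR\log^4 n$ random samples suffices. Here $R$ is the rank, $c_s$ is the ratio of the grid size to the filter size, and $\rho$ measures the incoherence of the edge set. The proof has a geometric part, which builds bases for the row and column spaces from the BKK bound and a quadrature rule on the curve. It also has a probabilistic part, which follows \cite{chenchi} and builds an approximate dual certificate by the golfing scheme of Gross \cite{gross}. The latter part needs a near-isometry estimate on the tangent space and three more Bernstein-type estimates, which track the iterates in two auxiliary norms.

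The purpose of this paper is to replace both parts by elementary arguments. The probabilistic part becomes a single induction on second moments. The geometric part becomes a dimension count, together with the observation that a window cut from a column of the matrix obeys the same bound as a row. No result of \cite{obj}, \cite{chenchi} or \cite{siam} is assumed.

Several ideas come from earlier work, of which \cite{obj,chenchi} are the closest. The division of the samples into independent batches, and the residual formed from each batch, are those of the golfing scheme \cite{gross,recht}. The seminorm we use, and its control by the norms of rows or columns, are due to Chen and Chi \cite{chenchi}; see also \cite{chen15}. The subgradient inequality is standard \cite{candesrecht}, as is the description of exact recovery by descent directions \cite{crpw}. What we believe to be new is to run the recursion on the support function of the surviving descent directions, rather than on a certificate. The survey \cite{fuchs} presents descent cones and golfing as separate methods, with golfing the usual choice under incoherence assumptions. We also note that the recent papers \cite{hariri,yan} reach the optimal logarithmic factor for \emph{unstructured} matrix completion by finer analyses of dual certificates. Our aim is simplicity, and we keep the logarithmic factor of \cite{obj}.

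\subsection{Notation}
Vectors and matrices are set in bold, and $j=\sqrt{-1}$. The spectral and nuclear norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_*$, and $\inner{\bm M,\bm H}=\operatorname{tr}(\bm M^*\bm H)$. For vectors, $\|\cdot\|$ is the Euclidean norm and $\ep$ is a standard basis vector. A \emph{rectangle} is a product of two finite intervals of integers. Sums and differences of index sets are Minkowski sums and differences, with $2\Lambda=\Lambda+\Lambda$. We write $|\Lambda_1{:}\Lambda_0|$ for the number of integer translates of $\Lambda_0$ that fit in $\Lambda_1$. Logarithms are natural unless a base is shown.

\section{Background}
\label{sec:background}
\subsection{Piecewise constant images with bandlimited edges}
The image is a finite sum $f=\sum_i\alpha_i1_{U_i}$, where $\alpha_i\in\mathbb C$ and the $U_i\subset[0,1]^2$ are simply connected regions with piecewise smooth boundaries. Its Fourier coefficients are
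\[
\hat f[\bm k]=\int_{[0,1]^2}f(\bm r)\,e^{-j2\pi\bm k\cdot\bm r}\,d\bm r,\qquad \bm k\in\mathbb Z^2 .
\]
The edge set $E=\bigcup_i\partial U_i\neq\emptyset$ is assumed to be the zero set of a nonzero trigonometric polynomial $\mu_0$ whose frequencies lie in a rectangle $\Lambda_0$. By the divergence theorem,
\begin{equation}\label{eq:measure}
\bm k\,\hat f[\bm k]=\int_E e^{-j2\pi\bm k\cdot\bm r}\,d\bm\sigma(\bm r),
\end{equation}
where $\bm\sigma$ is a finite $\mathbb C^2$-valued measure on $E$. Explicitly, $d\bm\sigma=\frac{j}{2\pi}\sum_i\alpha_i\bm n_i\,ds_i$, with $\bm n_i$ the outward normal and $ds_i$ the arc length on $\partial U_i$.

\subsection{The structured matrix}
As in \cite{obj}, the filter support $\Lambda_1\supseteq\Lambda_0$ and the reconstruction grid $\Gamma\supseteq2\Lambda_1+\Lambda_0$ are rectangles. We set
\[
n=|\Gamma|,\qquad c_s=\frac{n}{|\Lambda_1|},\qquad R=|\Lambda_1|-|\Lambda_1{:}\Lambda_0| .
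\]
Let $\Lambda_2=\{\bm\ell\in\mathbb Z^2:\bm\ell-\Lambda_1\subseteq\Gamma\}$, so that $\Gamma=\Lambda_2-\Lambda_1$. If $\Gamma$ has size $N_1\times N_2$ and $\Lambda_1$ has size $K_1\times K_2$, then $N_i\ge2K_i-1$, and $\Lambda_2$ has sides $N_i-K_i+1\geq K_i$. Thus \emph{each side of $\Lambda_2$ is at least as long as the corresponding side of $\Lambda_1$.}

All lifted matrices have size $2|\Lambda_2|\times|\Lambda_1|$ and consist of two stacked blocks, each indexed by $\Lambda_2\times\Lambda_1$. We write $\bm M[\bm\ell,\bm p]\in\mathbb C^2$ for the pair of entries in position $(\bm\ell,\bm p)$ of the two blocks, and likewise $\bm u[\bm\ell]\in\mathbb C^2$ for a column vector. The lifting of $\hat g\in\mathbb C^\Gamma$ is
\begin{equation}\label{eq:lift}
\Tg[\bm\ell,\bm p]=(\bm\ell-\bm p)\,\hat g[\bm\ell-\bm p].
\end{equation}
Matrices of this form are called \emph{structured}.

For $\bm k\in\Gamma$, let $\omega_{\bm k}\geq1$ be the number of pairs $(\bm\ell,\bm p)$ with $\bm\ell-\bm p=\bm k$. Let $\Bk$ equal $\bm k/\|\bm k\|$ at these pairs and zero elsewhere, with $\bm B_{\bm 0}=\bm 0$. Then $\Tg=\sum_{\bm k}\|\bm k\|\,\hat g[\bm k]\Bk$. The $\Bk$ have disjoint supports, and $\inner{\Bk,\Bk}=\omega_{\bm k}$ for $\bm k\neq\bm 0$. Hence the orthogonal projection of any $\bm M$ onto the structured matrices is $\sum_{\bm k}a_{\bm k}(\bm M)\Bk$, where $a_{\bm k}(\bm M)=\inner{\Bk,\bm M}/\omega_{\bm k}$. We measure $\bm M$ by the Hilbert seminorm
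\begin{equation}\label{eq:seminorm}
\An{\bm M}^2=\sum_{\bm k\in\Gamma}|a_{\bm k}(\bm M)|^2 ,
\end{equation}
which is denoted $\|\cdot\|_{\mathcal A,2}$ in \cite{chenchi,obj}. Note that $\An{\Bk}\le1$.

\section{Recovery from non-uniform Fourier samples}
Given the values of $\hat f$ on $\Omega\subseteq\Gamma$, the method of \cite{obj} solves
\begin{equation}\label{eq:program}
\min_{\hat g\in\mathbb C^\Gamma}\|\Tg\|_*\quad\text{subject to}\quad\hat g[\bm k]=\hat f[\bm k],\ \bm k\in\Omega .
\end{equation}
We call the recovery \emph{exact} if every minimizer satisfies $\Tg=\Tf$. This means that $\hat g=\hat f$ on $\Gamma\setminus\{\bm 0\}$, and on all of $\Gamma$ if the origin is sampled. The exception at the origin cannot be avoided, since \eqref{eq:lift} does not involve $\hat g[\bm 0]$. The theorem of \cite{obj} has to be read in this sense, which is the one used in its Appendix~B.

\subsection{Role of incoherence}
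For $\bm r\in E$, put $\bm\varphi_{\bm r}=(e^{-j2\pi\bm p\cdot\bm r})_{\bm p\in\Lambda_1}$. For a set $P=\{\bm r_1,\dots,\bm r_R\}\subset E$, let $\bm G(P)$ be the Gram matrix of the unit vectors $\bm\varphi_{\bm r_i}/\sqrt{|\Lambda_1|}$.

\begin{defn}[{\cite[Definition 9]{obj}}]\label{def:rho}
The incoherence measure of the edge set is
\[
\rho=\min_{P\subset E,\ |P|=R}\ \frac1{\lambda_{\min}[\bm G(P)]}\ \geq 1 .
\]
\end{defn}

We assume $\rho<\infty$, since otherwise the theorem below is vacuous. Write $\bm X=\Tf=\bm U\bm\Sigma\bm V^*$ for the compact singular value decomposition. The projection onto the tangent space at $\bm X$ and its complement are
\begin{align*}
\PT\bm M&=\UU\bm M+(\bm I-\UU)\bm M\VV,\\
\PTp\bm M&=(\bm I-\UU)\bm M(\bm I-\VV).
\end{align*}
The image enters the probabilistic argument only through the next two bounds.

\begin{prop}\label{prop:coherence}
Let $\kappa=\rho\,c_sR\,(2+\log n)^2/n$. Then
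\[
\An{\UV}^2\le\kappa,\qquad\max_{\bm k\in\Gamma}\An{\PT\Bk}^2\le2\kappa .
\]
\end{prop}

The proof, given in Appendix~A, combines the two lemmas of Section~\ref{sec:spaces}.

\subsection{Main result}
We now state the theorem of \cite{obj}, together with an explicit bound on the failure probability.

\begin{thm}\label{thm:main}
Let $f$, $\Lambda_1$ and $\Gamma$ be as in Section~\ref{sec:background}, and let $\Omega$ consist of $m$ indices drawn uniformly at random from $\Gamma$, with or without replacement. There is a universal constant $c$ such that the recovery by \eqref{eq:program} is exact with probability exceeding $1-n^{-2}$ whenever
\begin{equation}\label{eq:samples}
m>c\,\rho\,c_s\,R\,\log^4n .
\end{equation}
More precisely, for every $m$ the probability of failure is at most $n\,2^{-\lfloor m/b\rfloor}$, where
\begin{equation}\label{eq:batch}
b=\big\lceil136\,\rho\,c_sR\,(2+\log n)^2\log(8en)\big\rceil .
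\end{equation}
\end{thm}

The proof is in Appendix~B. Its idea is as follows. Let $s_t(\bm M)$ be the largest correlation of $\bm M$ with a normalized error direction that survives $t$ batches of $b$ samples. Subtracting from $\bm M$ its estimate from the next batch leaves a small random residual $\bm Y$, and we will see that
\[
s_{t+1}(\bm M)\le s_t(\PT\bm Y)+\|\bm Y\|\,s_t(\UV).
\]
Both terms on the right are values of $s_t$, and $\bm Y$ is independent of $s_t$. It follows that $s_t$ decays geometrically in mean square. On the other hand, as long as one direction survives, $\sum_{\bm k}s_t(\Bk)^2\geq1$.

\section{Row and column spaces of $\Tf$ and incoherence}
\label{sec:spaces}
The first lemma says that no vector in the row or column space can concentrate on one index.

\begin{lem}\label{lem:flat}
Let $\nu=\rho R/|\Lambda_1|$. Every $\bm v$ in the range of $\bm X^*$ and every $\bm u$ in the range of $\bm X$ satisfy
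\[
|\bm v[\bm p]|^2\le\nu\|\bm v\|^2,\qquad\|\bm u[\bm\ell]\|^2\le\nu\|\bm u\|^2
\]
for all $\bm p\in\Lambda_1$ and $\bm\ell\in\Lambda_2$.
\end{lem}

In \cite{obj} the column space is handled through an explicit basis (Lemma~8 there). We were unable to verify that lemma: its proof shows that certain vectors span a space containing the column space, but not that they belong to the column space. Lemma~\ref{lem:flat} needs no such basis.

The second lemma is a form of \cite[Lemma~12]{chenchi}.

\begin{lem}\label{lem:average}
Every lifted matrix $\bm M$, structured or not, satisfies
\[
\An{\bm M}^2\le(2+\log n)^2\max_{\bm p\in\Lambda_1}\|\bm M\ep\|^2 .
\]
\end{lem}

Both lemmas are proved in Appendix~A.

\section{Discussion}
It is instructive to compare the recursion with golfing. There, the components $\PTp\bm Y$ of the residuals accumulate in the certificate, and their total must stay below a constant with high probability. This calls for tail bounds, and hence for a second norm that controls the largest coefficient of each iterate. Moreover, the tangent residual never vanishes exactly, so injectivity on the tangent space must be proved separately.

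Here, the contribution of $\PTp\bm Y$ is multiplied by $s_t(\UV)$, which is itself decaying. A contraction in mean square is therefore enough, and the small failure probability comes from the number of batches. Injectivity needs no separate argument, since the recursion applies to the matrices $\Bk$ as well as to $\UV$.

Of the four logarithms in \eqref{eq:samples}, two come from Lemma~\ref{lem:average}, one from a maximum over Fourier coefficients, and one from the number of batches. The proof does not use the minimality of $\mu_0$, the absence of singular points on $E$, or the equality $\operatorname{rank}\bm X=R$, all of which are assumed in \cite{obj}.

\section{Conclusion}
We proved the exact recovery theorem of Ongie, Biswas and Jacob by a second moment recursion on the set of surviving error directions. The argument uses neither a dual certificate nor matrix concentration. We have not treated their separate estimate for noisy data \cite[Theorem~5]{obj}. It would be interesting to know whether a recursion of this kind can also lower the power of the logarithm.

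\section{Appendix A: Incoherence bounds}
\subsection{Proof of Lemma \ref{lem:flat}}
Let $W=\operatorname{span}\{\bm\varphi_{\bm r}:\bm r\in E\}\subseteq\mathbb C^{\Lambda_1}$. The inner product of $\bm\varphi_{\bm r}$ with the coefficient vector of a trigonometric polynomial is the value of that polynomial at $\bm r$. Hence $W^\perp$ contains the coefficient vectors of the polynomials $e^{j2\pi\bm q\cdot\bm r}\mu_0(\bm r)$ with $\bm q+\Lambda_0\subseteq\Lambda_1$. These $|\Lambda_1{:}\Lambda_0|$ polynomials are linearly independent, because a product of nonzero trigonometric polynomials is nonzero. So $\dim W\le R$.

Take points $\bm r_1,\dots,\bm r_R$ attaining the minimum in Definition~\ref{def:rho}. The vectors $\bm\varphi_{\bm r_i}$ are independent, so they form a basis of $W$. For $\bm w=\sum_ic_i\bm\varphi_{\bm r_i}$ we have $|\bm w[\bm p]|^2\le R\|\bm c\|^2$ and $\|\bm w\|^2\ge|\Lambda_1|\,\|\bm c\|^2/\rho$. Therefore
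\begin{equation}\label{eq:W}
|\bm w[\bm p]|^2\le\nu\|\bm w\|^2\qquad(\bm w\in W,\ \bm p\in\Lambda_1).
\end{equation}

Call $x[\bm k]=\int_Ee^{-j2\pi\bm k\cdot\bm r}d\tau(\bm r)$ an \emph{edge sequence} if $\tau$ is a finite complex measure on $E$. Its restriction to $\Lambda_1$ is $\int_E\bm\varphi_{\bm r}\,d\tau$, which lies in $W$. Translates of edge sequences are again edge sequences. So \eqref{eq:W} gives, for every translate $\Lambda$ of $\Lambda_1$,
\begin{equation}\label{eq:window}
|x[\bm k]|^2\le\nu\sum_{\bm k'\in\Lambda}|x[\bm k']|^2\qquad(\bm k\in\Lambda).
\end{equation}

By \eqref{eq:measure} and \eqref{eq:lift},
\[
\bm X[\bm\ell,\bm p]=\int_Ee^{-j2\pi\bm\ell\cdot\bm r}\,e^{j2\pi\bm p\cdot\bm r}\,d\bm\sigma(\bm r).
\]
Thus each column of $\bm X^*$ is an edge sequence restricted to $\Lambda_1$, and each of the two blocks of a column of $\bm X$ is an edge sequence restricted to $\Lambda_2$. By linearity the same holds for $\bm v$ and for the two blocks of $\bm u$. The bound on $\bm v$ is \eqref{eq:window} with $\Lambda=\Lambda_1$. For $\bm u$, choose a translate $\Lambda$ of $\Lambda_1$ with $\bm\ell\in\Lambda\subseteq\Lambda_2$, which the side lengths of $\Lambda_2$ allow. Apply \eqref{eq:window} to the two blocks and add. \qed

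\subsection{Proof of Lemma \ref{lem:average}}
Consider one coordinate, and number the indices of $\Lambda_1$ and $\Lambda_2$ as $1,\dots,K$ and $1,\dots,K'$, where $K'\geq K$. The diagonal through position $(\ell,p)$ meets all of the columns $1,\dots,p$ if $\ell\ge p$, and all of the columns $p,\dots,K$ if $\ell<p$. Multiplying over the two coordinates, with this numbering, gives
\[
\omega_{\bm\ell-\bm p}\ge\theta_{\bm p}:=\prod_{i=1}^2\min(p_i,\,K_i+1-p_i).
\]
By the Cauchy--Schwarz inequality, $|a_{\bm k}(\bm M)|^2\le\omega_{\bm k}^{-1}\sum_{\bm\ell-\bm p=\bm k}\|\bm M[\bm\ell,\bm p]\|^2$. Summing over $\bm k$, we get
\[
\An{\bm M}^2\le\sum_{\bm\ell,\bm p}\frac{\|\bm M[\bm\ell,\bm p]\|^2}{\omega_{\bm\ell-\bm p}}\le\sum_{\bm p}\frac{\|\bm M\ep\|^2}{\theta_{\bm p}} .
\]
Finally, $\sum_{\bm p}\theta_{\bm p}^{-1}\le4(1+\log K_1)(1+\log K_2)\le(2+\log n)^2$, since $K_1K_2\le n$. \qed

\subsection{Proof of Proposition \ref{prop:coherence}}
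For $\bm v=\VV\ep$, Lemma~\ref{lem:flat} gives $\|\bm v\|^2=\bm v[\bm p]\le\sqrt\nu\,\|\bm v\|$. Hence
\[
\|\UV\ep\|^2=\|\VV\ep\|^2\le\nu .
\]
A nonzero column $\Bk\ep$ is a unit vector supported on the two rows indexed by $\bm\ell=\bm k+\bm p$. So $\bm u=\UU\Bk\ep$ satisfies
\[
\|\bm u\|^2=\inner{\Bk\ep,\bm u}\le\|\bm u[\bm\ell]\|\le\sqrt\nu\,\|\bm u\| .
\]
The nonzero columns of $\Bk$ are orthonormal, so $\|\Bk\|\le1$. Since the two terms defining $\PT$ have orthogonal ranges,
\[
\|(\PT\Bk)\ep\|^2\le\|\UU\Bk\ep\|^2+\|\VV\ep\|^2\le2\nu .
\]
Now apply Lemma~\ref{lem:average}, noting that $\kappa=\nu(2+\log n)^2$. \qed

\section{Appendix B: Proof of the main theorem}
\subsection{Condition for exact recovery}
Let $\mathcal D(\Omega)$ be the set of structured matrices $\bm H$ such that
\begin{align}
\inner{\Bk,\bm H}&=0\quad\text{for all }\bm k\in\Omega,\label{eq:D1}\\
\|\PTp\bm H\|_*&\le|\inner{\UV,\bm H}|,\label{eq:D2}\\
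\textstyle\sum_{\bm k\in\Gamma}|\inner{\Bk,\bm H}|^2&=1.\label{eq:D3}
\end{align}
This set can only shrink as $\Omega$ grows.

\begin{lem}\label{lem:condition}
If $\mathcal D(\Omega)$ is empty, then the recovery is exact.
\end{lem}
\begin{proof}
Suppose $\hat g$ is feasible, $\|\Tg\|_*\le\|\bm X\|_*$, and $\bm H=\Tg-\bm X\neq\bm 0$. Feasibility gives \eqref{eq:D1}. Let $\PTp\bm H=\bm U_1\bm\Sigma_1\bm V_1^*$ be a compact singular value decomposition. Since $\bm U^*\bm U_1=\bm 0$ and $\bm V^*\bm V_1=\bm 0$, the matrix $\bm Z=\UV+\bm U_1\bm V_1^*$ has $\|\bm Z\|\le1$. Therefore
\begin{align*}
\|\bm X\|_*&\ge\|\bm X+\bm H\|_*\ge\operatorname{Re}\inner{\bm Z,\bm X+\bm H}\\
&=\|\bm X\|_*+\operatorname{Re}\inner{\UV,\bm H}+\|\PTp\bm H\|_*,
\end{align*}
which gives \eqref{eq:D2}. Both conditions are preserved by scaling, and a nonzero structured matrix can be scaled to satisfy \eqref{eq:D3}. So $\mathcal D(\Omega)$ is not empty.
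\end{proof}

\subsection{The residual of one batch}
We use a form of Nemirovski's inequality \cite{nemirovski}: independent bounded random vectors $\bm\zeta_i\in\mathbb R^d$ satisfy
\begin{equation}\label{eq:nemirovski}
\Ex\Big\|\sum_i(\bm\zeta_i-\Ex\bm\zeta_i)\Big\|_\infty^2\le8\log(2ed)\sum_i\Ex\|\bm\zeta_i\|_\infty^2 .
\end{equation}
For completeness we recall the proof. By symmetrization, the left side is at most $4\,\Ex\|\sum_i\epsilon_i\bm\zeta_i\|_\infty^2$, where the $\epsilon_i$ are independent random signs. Fix the $\bm\zeta_i$ and put $v=\sum_i\|\bm\zeta_i\|_\infty^2$. By Hoeffding's inequality and a union bound, $\|\sum_i\epsilon_i\bm\zeta_i\|_\infty^2$ exceeds $u$ with probability at most $\min(1,2de^{-u/(2v)})$. The integral of this bound over $u>0$ is $2v\log(2ed)$, which proves \eqref{eq:nemirovski}.

\begin{lem}\label{lem:batch}
Fix $\bm M$ and write $a_{\bm k}=a_{\bm k}(\bm M)$. Let $\bm k_1,\dots,\bm k_b$ be independent and uniform on $\Gamma$, and set
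\begin{equation}\label{eq:Y}
\bm Y=\sum_{\bm k\in\Gamma}a_{\bm k}\Bk-\frac nb\sum_{i=1}^ba_{\bm k_i}\bm B_{\bm k_i}.
\end{equation}
Then
\begin{align}
\Ex\An{\PT\bm Y}^2&\le2\kappa\,\frac nb\,\An{\bm M}^2,\label{eq:Y1}\\
\Ex\|\bm Y\|^2&\le32\log(8en)\,\frac nb\,\An{\bm M}^2.\label{eq:Y2}
\end{align}
\end{lem}
\begin{proof}
Put $\xi_i=\frac nba_{\bm k_i}$ and $\bm Z_i=\xi_i\bm B_{\bm k_i}$. Then
\[
-\bm Y=\sum_i(\bm Z_i-\Ex\bm Z_i),\qquad\sum_i\Ex|\xi_i|^2=\frac nb\An{\bm M}^2 .
\]
Variances add in a Hilbert seminorm, so $\Ex\An{\PT\bm Y}^2\le\sum_i\Ex\An{\PT\bm Z_i}^2$. Proposition~\ref{prop:coherence} now gives \eqref{eq:Y1}.

For \eqref{eq:Y2} we use the classical circulant embedding. Reduction modulo $(N_1,N_2)$ is bijective on $\Gamma$ and injective on $\Lambda_1$ and $\Lambda_2$. So each block of a structured matrix $\bm S$ is a submatrix of a cyclic convolution on $\mathbb Z_{N_1}\times\mathbb Z_{N_2}$, whose kernel lists the values on the diagonals of that block. The norm of the block is thus at most the largest modulus in the unnormalized discrete Fourier transform of the kernel. Let $\Phi(\bm S)\in\mathbb R^{4n}$ list the real and imaginary parts of the transforms for both blocks. The map $\Phi$ is real-linear, and
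\[
\|\bm S\|^2\le4\|\Phi(\bm S)\|_\infty^2,\qquad\|\Phi(\bm Z_i)\|_\infty\le|\xi_i| .
\]
The second bound holds because each kernel of $\bm Z_i$ has at most one nonzero entry, of modulus at most $|\xi_i|$. Apply \eqref{eq:nemirovski} with $\bm\zeta_i=\Phi(\bm Z_i)$ and $d=4n$.
\end{proof}

\subsection{The recursion}
Let $b$ be given by \eqref{eq:batch}, so that $b\ge136\,n\kappa\log(8en)$. Draw independent batches, each consisting of $b$ independent uniform indices. Let $\Omega_t$ be the set of indices in the first $t$ batches, and define
\[
s_t(\bm M)=\sup_{\bm H\in\mathcal D(\Omega_t)}|\inner{\bm M,\bm H}| ,
\]
with $s_t=0$ if $\mathcal D(\Omega_t)$ is empty.

\begin{lem}\label{lem:recursion}
For every $t\ge0$ and every deterministic $\bm M$,
\[
\Ex\,s_t(\bm M)^2\le2^{-t}\An{\bm M}^2 .
\]
\end{lem}
\begin{proof}
For structured $\bm H$ we may replace $\bm M$ by its projection, so
\begin{equation}\label{eq:expand}
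\inner{\bm M,\bm H}=\sum_{\bm k\in\Gamma}\overline{a_{\bm k}(\bm M)}\,\inner{\Bk,\bm H}.
\end{equation}
With \eqref{eq:D3} and the Cauchy--Schwarz inequality, this settles $t=0$.

Assume the claim for $t$ and all $\bm M$. Fix $\bm M$, and form $\bm Y$ as in \eqref{eq:Y} from batch $t+1$. Any $\bm H\in\mathcal D(\Omega_{t+1})$ is orthogonal to the matrices $\bm B_{\bm k_i}$ of that batch, by \eqref{eq:D1}. Hence \eqref{eq:expand} gives
\[
\inner{\bm M,\bm H}=\inner{\bm Y,\bm H}=\inner{\PT\bm Y,\bm H}+\inner{\bm Y,\PTp\bm H}.
\]
By \eqref{eq:D2}, the last term has modulus at most $\|\bm Y\|\,|\inner{\UV,\bm H}|$. Since $\bm H$ also lies in $\mathcal D(\Omega_t)$, we obtain
\[
s_{t+1}(\bm M)\le s_t(\PT\bm Y)+\|\bm Y\|\,s_t(\UV).
\]
The matrix $\bm Y$ is independent of $\Omega_t$. Conditionally on $\bm Y$, we may therefore apply the induction hypothesis to $\PT\bm Y$ and to $\UV$. Using $(x+y)^2\le2x^2+2y^2$, Proposition~\ref{prop:coherence} and Lemma~\ref{lem:batch}, we find
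\begin{align*}
\Ex\,s_{t+1}(\bm M)^2
&\le2^{1-t}\big(\Ex\An{\PT\bm Y}^2+\kappa\,\Ex\|\bm Y\|^2\big)\\
&\le2^{1-t}\cdot\frac{34\,n\kappa\log(8en)}{b}\,\An{\bm M}^2\\
&\le2^{-t-1}\An{\bm M}^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $t=\lfloor m/b\rfloor$. We may assume $\Omega\supseteq\Omega_t$. This is clear for sampling with replacement. For sampling without replacement, add uniformly chosen new indices to $\Omega_t$ until there are $m$ of them; by symmetry the result is a uniform subset of size $m$.

If the recovery is not exact, Lemma~\ref{lem:condition} provides some $\bm H\in\mathcal D(\Omega)\subseteq\mathcal D(\Omega_t)$. Then \eqref{eq:D3} gives $\sum_{\bm k}s_t(\Bk)^2\ge1$. By Markov's inequality, Lemma~\ref{lem:recursion} and $\An{\Bk}\le1$, the probability of this event is at most
\[
\sum_{\bm k\in\Gamma}\Ex\,s_t(\Bk)^2\le n\,2^{-t}.
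\]
This is less than $n^{-2}$ once $m\ge b\,(3\log_2n+1)$. Since $E\neq\emptyset$, we have $|\Lambda_0|\geq2$, hence $n\ge2$ and $\rho\,c_sR\ge1$. So $b\,(3\log_2n+1)\le c\,\rho\,c_sR\log^4n$ for a universal constant $c$, and \eqref{eq:samples} suffices. \qed

\begin{thebibliography}{99}

\bibitem{vetterli}
M.~Vetterli, P.~Marziliano, and T.~Blu, ``Sampling signals with finite rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol.~50, no.~6, pp.~1417--1428, 2002.

\bibitem{chenchi}
Y.~Chen and Y.~Chi, ``Robust spectral compressed sensing via structured matrix completion,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, pp.~6576--6601, 2014.

\bibitem{ye}
J.~C. Ye, J.~M. Kim, K.~H. Jin, and K.~Lee, ``Compressive sampling using annihilating filter-based low-rank interpolation,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, pp.~777--801, 2017.

\bibitem{siam}
G.~Ongie and M.~Jacob, ``Off-the-grid recovery of piecewise constant images from few Fourier samples,'' \emph{SIAM J. Imaging Sci.}, vol.~9, no.~3, pp.~1004--1041, 2016.

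\bibitem{obj}
G.~Ongie, S.~Biswas, and M.~Jacob, ``Convex recovery of continuous domain piecewise constant images from non-uniform Fourier samples,'' \emph{IEEE Trans. Signal Process.}, vol.~66, no.~1, pp.~236--250, 2018. Our references to its statements and proofs are to arXiv:1703.01405.

\bibitem{gross}
D.~Gross, ``Recovering low-rank matrices from few coefficients in any basis,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, pp.~1548--1566, 2011.

\bibitem{recht}
B.~Recht, ``A simpler approach to matrix completion,'' \emph{J. Mach. Learn. Res.}, vol.~12, pp.~3413--3430, 2011.

\bibitem{chen15}
Y.~Chen, ``Incoherence-optimal matrix completion,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, pp.~2909--2923, 2015.

\bibitem{candesrecht}
E.~J. Cand\`es and B.~Recht, ``Exact matrix completion via convex optimization,'' \emph{Found. Comput. Math.}, vol.~9, no.~6, pp.~717--772, 2009.

\bibitem{crpw}
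V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky, ``The convex geometry of linear inverse problems,'' \emph{Found. Comput. Math.}, vol.~12, no.~6, pp.~805--849, 2012.

\bibitem{fuchs}
T.~Fuchs, D.~Gross, P.~Jung, F.~Krahmer, R.~Kueng, and D.~St\"oger, ``Proof methods for robust low-rank matrix recovery,'' arXiv:2106.04382, 2021.

\bibitem{hariri}
E.~Hariri, ``Optimal matrix completion,'' arXiv:2611.40571, 2026.

\bibitem{yan}
H.~Yan, Y.~Cao, Y.~Tong, Q.~Zhang, C.~Lu, X.~Hu, and B.~Zhou, ``Achieving order-optimal matrix completion via nuclear norm minimization,'' arXiv:2612.05894, 2026.

\bibitem{nemirovski}
L.~D\"umbgen, S.~A. van~de Geer, M.~C. Veraar, and J.~A. Wellner, ``Nemirovski's inequalities revisited,'' \emph{Amer. Math. Monthly}, vol.~117, no.~2, pp.~138--160, 2010.

\end{thebibliography}

\end{document}
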